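\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cyl}[1]{[\![#1]\!]}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\DDast}{\mathcal{D}^{\ast}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\twomel}{2^{<\omega}}
\newcommand{\eps}{\varepsilon}

\title{Sharp equivalences between learning of reals and learning of measures, with applications to oracles}
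\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias, Fang and Stephan showed that, inside an effectively closed and effectively orthogonal family, a class of measures can be learned from random data exactly when its parameters can be learned in the sense of Gold. We prove this equivalence under weaker hypotheses, and extend it to learners which may answer with measures outside the family and need only succeed with probability above $1/2$. The passage from measures to reals requires no orthogonality: if the measures are $\alpha$-separated in total variation and the learner fails with probability below $\alpha k/(k+1)$, then the parameters form a union of $k$ learnable classes. This bound is optimal. We also settle the two questions left open by these authors: the oracles that BC-learn all computable measures are the high ones, and the oracles that are low for EX-learning of measures are the computable ones.
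\end{abstract}

\section{Introduction}

Suppose that data are drawn from a probability measure which depends on a computable parameter. This article is about the following question.
\begin{equation}\label{eq:problem}
\parbox{12cm}{When is it exactly as hard to find a computable measure that explains the data as it is to find a program for the parameter from its digits?}
\end{equation}
The second task in \eqref{eq:problem} goes back to Gold \cite{Gold}. A \emph{learner} is a function $\LL:\twomel\to\Nat$, and a \emph{real} is an element of $\twome$. The learner \emph{BC-learns} a real $Z$ if $\LL(Z\restr_n)$ is an index of $Z$ for almost all $n$. It \emph{EX-learns} $Z$ if this sequence of indices is also eventually constant. Throughout, $I$ stands for either EX or BC. A class of reals is \emph{$I$-learnable} if one computable learner $I$-learns all its members.

The first task was formalized by Vit\'anyi and Chater \cite{VC} by means of Martin-L\"of randomness, and was studied further in \cite{BFMS,BS,BFS}. A learner $\VV$ \emph{BC-succeeds on $X$ with limit $\nu$} if $\nu$ is a computable measure, $X$ is $\nu$-random, and $\VV(X\restr_n)$ is an index of $\nu$ for almost all $n$. It \emph{EX-succeeds} if these indices are also eventually constant.

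\begin{defi}[Learning of measures]
A class $\CC$ of computable measures is
\begin{enumerate}[(i)]
\item \emph{$I$-learnable} if some computable learner $I$-succeeds, with a limit in $\CC$, on every real that is random for a member of $\CC$;
\item \emph{weakly $I$-learnable} if the same holds with no restriction on the limit;
\item \emph{$I$-learnable with probability $>p$} if, for some computable learner, the set of reals on which it $I$-succeeds (with any limit) has $\mu$-measure $>p$ for every $\mu\in\CC$.
\end{enumerate}
\end{defi}

Let $\MM$ be the space of Borel probability measures on $\twome$. Two measures are \emph{effectively orthogonal} if no real is random for both. Barmpalias, Fang and Stephan \cite{BFS} gave the following answer to \eqref{eq:problem}, which they call the first equivalence theorem.
\begin{equation}\label{eq:BFS}
\parbox{12cm}{Let $f:\twome\to\MM$ be computable, and suppose that it sends distinct members of a $\Pi^0_1$ class $\DD$ to effectively orthogonal measures. Then a class $\DDast\subseteq\DD$ of computable reals is $I$-learnable if and only if $f(\DDast)$ is.}
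\end{equation}
Their proof recovers the parameter from an index of the true measure, so it does not apply to weak learning. For weak learning they obtained a second equivalence theorem, which concerns one particular map: $Z\mapsto\lambda_Z$, where $\lambda_Z$ is the distribution of $Z\oplus U$ when $U$ has the uniform distribution $\lambda$.

\subsection{Our main results}

Our hypotheses do not mention algorithmic randomness. We write $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$, with $B$ ranging over the Borel sets, for the total variation distance. It equals $1$ exactly when $\mu,\nu$ are mutually singular.

\begin{defi}[Families]
A \emph{family} is a triple $(f,\DD,\DDast)$, where $f:\twome\to\MM$ is computable, $\DD\subseteq\twome$ is a $\Sigma^0_2$ class, and $\DDast\subseteq\DD$ is any class of computable reals. The family is
\begin{itemize}
\item \emph{isolating} if for each $Z\in\DDast$ there is a Borel set $B$ with $f(Z)(B)=1$ and $f(Y)(B)=0$ for all $Y\in\DD\setminus\{Z\}$;
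\item \emph{singular} if $\|f(Y)-f(Y')\|=1$ for all distinct $Y,Y'\in\DD$;
\item \emph{$\alpha$-separated} if $\|f(Z)-f(Y)\|\ge\alpha$ for all $Z\in\DDast$ and $Y\in\DD\setminus\{Z\}$.
\end{itemize}
\end{defi}

The families in \eqref{eq:BFS} are both isolating and singular, since every measure is carried by its random reals. Each of these two properties implies $1$-separation.

\begin{thm}[The equivalence theorem]\label{thm:equiv}
For every isolating family $(f,\DD,\DDast)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\DDast$ is $I$-learnable;
\item $f(\DDast)$ is $I$-learnable;
\item $f(\DDast)$ is weakly $I$-learnable;
\item $f(\DDast)$ is $I$-learnable with probability $>1/2$.
\end{enumerate}
\end{thm}

Statement \eqref{eq:BFS} is a special case of (a)$\Leftrightarrow$(b). The second equivalence theorem of \cite{BFS} is the case $f(Z)=\lambda_Z$ of (a)$\Leftrightarrow$(c). The main implication, (d)$\Rightarrow$(a), is the case $\alpha=k=1$ of the next result.

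\begin{thm}[The separation theorem]\label{thm:sep}
Let $\alpha\in(0,1]$ be rational, let $k\ge1$, and let $(f,\DD,\DDast)$ be an $\alpha$-separated family. If $f(\DDast)$ is $I$-learnable with probability $>1-\frac{\alpha k}{k+1}$, then $\DDast$ is a union of $k$ many $I$-learnable classes.
\end{thm}

In particular, weak $I$-learnability of $f(\DDast)$ implies $I$-learnability of $\DDast$ as soon as the family is $\alpha$-separated for some $\alpha>0$. Neither the bound nor the uniformity of the separation can be relaxed.

\begin{prop}[Optimality]\label{prop:opt}\leavevmode
\begin{enumerate}[(i)]
\item For all $\alpha,k$ as above there is an $\alpha$-separated family such that $\DDast$ is not a union of $k$ BC-learnable classes, although one computable learner EX-succeeds with probability at least $1-\frac{\alpha k}{k+1}$ for each measure in $f(\DDast)$.
\item There is a family with $\inf\{\|f(Z)-f(Y)\| : Y\in\DD\setminus\{Z\}\}>0$ for each $Z\in\DDast$, such that $f(\DDast)$ is weakly EX-learnable and $\DDast$ is not BC-learnable.
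\end{enumerate}
\end{prop}

For singular families the implication (a)$\Rightarrow$(b) can fail, as Theorem \ref{thm:high} shows. We determine exactly what is missing. An \emph{estimator} for a family is a computable $E:\twomel\to\twomel$ such that, whenever $Z\in\DDast$ and $X$ is $f(Z)$-random, $E(X\restr_n)$ is a prefix of $Z$ for almost all $n$ and $|E(X\restr_n)|\to\infty$.

\begin{thm}[Singular families]\label{thm:sing}
For every singular family $(f,\DD,\DDast)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\DDast$ is $I$-learnable and the family has an estimator;
\item $f(\DDast)$ is $I$-learnable;
\item $f(\DDast)$ is weakly $I$-learnable.
\end{enumerate}
\end{thm}

The three theorems also hold \emph{with an oracle $A$}. By this we mean that learners and estimators are $A$-computable, while families, indices and randomness are not relativized. The proofs are in Section \ref{sec:proofs}.

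\subsection{Applications of our main results}

Pitt \cite{Pitt} proved that a class of functions can be $I$-learned by a coin-tossing machine with probability $>1/(k+1)$ exactly when it is a union of $k$ many $I$-learnable classes. We obtain the same thresholds when the only randomness is in the data.

\begin{coro}\label{cor:pitt}
Let $(f,\DD,\DDast)$ be an isolating family in which the measures in $f(\DDast)$ are continuous, and let $k\geq 1$. Then $f(\DDast)$ is $I$-learnable with probability $>1/(k+1)$ if and only if $\DDast$ is a union of $k$ many $I$-learnable classes. This statement and Theorem \ref{thm:equiv} apply to every class of Bernoulli measures with computable non-dyadic parameters.
\end{coro}

An oracle $A$ is \emph{high} if $\emptyset''\le_TA'$. It is shown in \cite{BS,BFS} that the computable (continuous) measures are (weakly) EX-learnable with oracle $A$ exactly when $A$ is high. The open problem of \cite{BFS} asks whether every oracle that BC-learns the computable functions also learns the computable (continuous) measures.

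\begin{thm}\label{thm:high}
There is a singular family of continuous measures, with $\DD$ effectively closed and $\DDast$ EX-learnable, such that only high oracles weakly BC-learn $f(\DDast)$. Hence the computable (continuous) measures are (weakly) BC-learnable with oracle $A$ exactly when $A$ is high.
\end{thm}

Fortnow et al.\ \cite{Extremes} proved that there is a low oracle which BC-learns all computable functions. So the answer to the problem is negative.

An oracle is \emph{low} for a learning notion if every class learnable with it is learnable without it. Every 1-generic $A\le_T\emptyset'$ is low for EX-learning of reals \cite{GP,SS}. The other question in \cite{BFS} is whether lowness for EX-learning of reals implies lowness for EX-learning of measures. This too has a negative answer.

\begin{thm}\label{thm:low}
For every noncomputable $A$ there is a class of computable measures which is EX-learnable with oracle $A$, but is not BC-learnable with probability $>p$ for any $p>0$. Hence an oracle is low for (weak) EX or BC learning of measures if and only if it is computable.
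\end{thm}

\subsection{Related notions and earlier methods}

Bienvenu, Figueira, Monin and Shen \cite{BFMS} showed that the computable members of a sufficiently rich effectively closed class, such as the Bernoulli measures, cannot all be learned with any fixed positive probability. Their result covers a criterion more liberal than BC, called bounded deficiency, which we do not treat. It does not say which subclasses are learnable. An extension of \eqref{eq:BFS} in \cite[Section 3.4]{BFS} replaces orthogonality by injectivity in one direction of the EX case. It requires the learner to name the true measure along some random real, and is incomparable with Theorem \ref{thm:sep}.

The construction of estimators in Section \ref{sec:up} is that of \cite[Section 3.1]{BFS}, and is related to the layerwise learning of Bienvenu and Monin \cite{BMo}. Letting each member of a team bet on a range of probabilities is Pitt's idea \cite{Pitt}. Lemma \ref{lem:density} is a local form of the Blackwell--Dubins merging theorem \cite{BD}. Proposition \ref{prop:opt} rests on diagonalizations of Smith \cite{Smith} and B\=arzdi\c{n}\v{s} \cite{Barzdins}. The family in Theorem \ref{thm:high} is a continuous version of the class of all point masses together with $\lambda$, which is used in \cite[Section 8]{BGHRS} to separate two notions of orthogonality.

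\section{Background}

We collect the facts that we need. The standard ones can be found in \cite{Gacs,BGHRS,DH}.

\subsection{Representations of measures and effective compactness}

Concatenation is written as juxtaposition, $\preceq$ is the prefix relation, and $2^n$ is the set of strings of length $n$. For a string $\sigma$ and a set $F$ of strings, $\cyl{\sigma}$ and $\cyl{F}$ are the open sets that they generate, and $\mu(\sigma),\mu(F)$ are the measures of these sets. The point mass at $X$ is $\delta_X$. A measure is \emph{continuous} if it has no atoms.

As in \cite{BFS}, a number $e$ describes a c.e.\ set of constraints $\mu(\sigma)\in J$, where $J$ is a rational interval. It is an \emph{index} of $\mu$ if $\mu$ satisfies the constraints and, for each $\sigma$, they include arbitrarily short intervals. Let $M_e$ be the class of measures that satisfy the constraints of $e$ with each $J$ replaced by its closure. The classes $M_e$ are uniformly $\Pi^0_1$, and $M_e=\{\mu\}$ whenever $e$ is an index of $\mu$.

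The spaces $\twome$, $\MM$ and their finite products are effectively compact. We use the following consequences without comment.
\begin{itemize}
\item Uniformly, emptiness of a $\Pi^0_1$ class is $\Sigma^0_1$, and projections and computable images of $\Pi^0_1$ classes are $\Pi^0_1$.
\item From an index of a $\Pi^0_1$ class $P\subseteq\twome$ we can compute a number $u(P)$ which is an index of $Z$ if $P=\{Z\}$. Members of finite $\Pi^0_1$ classes are computable.
\end{itemize}
By regularity, $\|\mu-\nu\|$ is the supremum of $\mu(B)-\nu(B)$ over the clopen sets $B$. Hence $\|\mu-\nu\|\le q$ is a $\Pi^0_1$ relation, uniformly in the rational $q$.

\subsection{Algorithmic randomness and singularity}

Randomness for an arbitrary measure is defined by uniform tests, as in \cite{BFS}. For computable measures it is Martin-L\"of randomness. We need three properties.
\begin{enumerate}[(R1)]
\item The relation `$X$ is $\nu$-random' is $\Sigma^0_2$ in $(X,\nu)$, and holds for $\nu$-almost all $X$.
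\item A $\nu$-random real lies in no $\nu$-null $\Pi^0_1$ class. In particular, a computable $\nu$-random real is an atom of $\nu$.
\item If $\mu,\nu$ are computable and $X$ is $\nu$-random, then $\mu(X\restr_n)/\nu(X\restr_n)$ is bounded.
\end{enumerate}

\begin{lem}\label{lem:orth}
Let $\mu$ be computable and let $\KK\subseteq\MM$ be a $\Pi^0_1$ class. Suppose that a Borel set $B$ has $\mu(B)=1$ and $\nu(B)=0$ for all $\nu\in\KK$. Then no $\mu$-random real is random for a member of $\KK$.
\end{lem}
\begin{proof}
Given $j$, take a closed subset of $B$ of $\mu$-measure $>1-2^{-j}$, and write it as the intersection of a decreasing sequence $(B_n)$ of clopen sets. The open sets $\{\nu:\nu(B_n)<2^{-j}\}$ increase with $n$ and cover $\KK$, so one of them contains $\KK$. Thus there is a clopen $C_j$ such that $\mu(C_j)>1-2^{-j}$ and $\nu(C_j)<2^{-j}$ for all $\nu\in\KK$. This property is $\Sigma^0_1$, so we can find such a $C_j$ effectively. Every $\mu$-random real lies in $\bigcap_{j>i}C_j$ for some $i$. This is a $\Pi^0_1$ class which is null for every $\nu\in\KK$, so (R2) applies.
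\end{proof}

When $\KK$ is a singleton we recover a known fact (see \cite{BMe}):
\begin{equation}\label{eq:common}
\text{if computable measures $\mu,\nu$ share a random real, then $\|\mu-\nu\|<1$.}
\end{equation}

\begin{lem}\label{lem:density}
Let $\mu,\nu$ be computable. For $\mu$-almost every $\nu$-random $X$ there is a real number $r>0$ such that
\[
\sup\big\{|\mu(B)-r\nu(B)| : B\subseteq\cyl{X\restr_n}\text{ Borel}\big\}=o\big(\mu(X\restr_n)\big).
\]
In particular, $\nu(X\restr_n)/\mu(X\restr_n)$ has a finite positive limit.
\end{lem}
\begin{proof}
Let $\rho=\mu+\nu$ and $g=d\mu/d\rho$, with values in $[0,1]$. By the Lebesgue differentiation theorem, $\mu$-almost every $X$ satisfies $g(X)>0$ and $\int_{\cyl{X\restr_n}}|g-g(X)|\,d\rho=o(\rho(X\restr_n))$. For such $X$ we have, uniformly in $B\subseteq\cyl{X\restr_n}$,
\[
\mu(B)=g(X)\rho(B)+o(\rho(X\restr_n)),\qquad
\nu(B)=(1-g(X))\rho(B)+o(\rho(X\restr_n)).
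\]
If $X$ is $\nu$-random then $g(X)<1$ by (R3), and $r=g(X)/(1-g(X))$ is as required.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We fix a family $(f,\DD,\DDast)$ and write $\DD=\bigcup_i\DD_i$, with the $\DD_i$ uniformly $\Pi^0_1$. Section \ref{sec:up} gives (a)$\Rightarrow$(b) in Theorems \ref{thm:equiv} and \ref{thm:sing}. Section \ref{sec:down}, the main part of the argument, proves Theorem \ref{thm:sep}. Sections \ref{sec:sing} and \ref{sec:opt} contain the remaining proofs.

\subsection{From learning reals to learning measures}\label{sec:up}

\begin{lem}\label{lem:est}
Suppose that $R\subseteq\twome\times\twome$ is $\Sigma^0_2$, and that $\{Y:(X,Y)\in R\}=\{Z\}$ whenever $Z\in\DDast$ and $X$ is $f(Z)$-random. Then the family has an estimator.
\end{lem}
\begin{proof}
Write $R=\bigcup_jR_j$ with the $R_j$ uniformly $\Pi^0_1$. Let $R_j(\sigma)$ be the set of $\eta\in2^{|\sigma|}$ such that $\cyl{\sigma}\times\cyl{\eta}$ is not covered by the part of the complement of $R_j$ enumerated by stage $|\sigma|$. Take the least $j\le|\sigma|$ with $R_j(\sigma)\ne\emptyset$, and let $E(\sigma)$ be the longest common prefix of the strings in $R_j(\sigma)$. If there is no such $j$, let $E(\sigma)$ be empty.

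Let $X,Z$ be as in the statement. By compactness, the number $j$ chosen on $X\restr_n$ settles on the least $j$ for which $R_j$ has a nonempty section at $X$. This section is $\{Z\}$. So from then on $E(X\restr_n)\preceq Z$, and by compactness again $|E(X\restr_n)|\to\infty$.
\end{proof}

\begin{lem}\label{lem:iso}
Every isolating family has an estimator.
\end{lem}
\begin{proof}
Let $R$ consist of the pairs $(X,Y)$ such that $Y\in\DD$ and $X$ is $f(Y)$-random. It is $\Sigma^0_2$ by (R1). Let $Z\in\DDast$ and let $X$ be $f(Z)$-random, so that $(X,Z)\in R$. If $Y\in\DD_i$ and $Y\ne Z$, choose a prefix $\eta$ of $Y$ that is not a prefix of $Z$. Lemma \ref{lem:orth}, applied to $f(Z)$ and $\KK=f(\DD_i\cap\cyl{\eta})$, gives $(X,Y)\notin R$. Now use Lemma \ref{lem:est}.
\end{proof}

\begin{lem}\label{lem:compose}
If $\DDast$ is $I$-learnable and the family has an estimator, then $f(\DDast)$ is $I$-learnable.
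\end{lem}
\begin{proof}
Let $\LL$ be the learner and $E$ the estimator. Let $g$ be a computable function that turns each index of a real $Z$ into an index of $f(Z)$. If $Z\in\DDast$ and $X$ is $f(Z)$-random, then $\sigma\mapsto g(\LL(E(\sigma)))$ $I$-succeeds on $X$ with limit $f(Z)$.
\end{proof}

With an oracle $A$, the proof of Lemma \ref{lem:est} turns a $\Sigma^0_2(A)$ relation into an $A$-computable estimator, and the proof of Lemma \ref{lem:compose} is unchanged.

\subsection{From learning measures to learning reals}\label{sec:down}

We prove Theorem \ref{thm:sep}, treating EX and BC together. Let $\VV$ be the given learner, let $S$ be the Borel set of reals on which it $I$-succeeds, and put $\gamma=\alpha/(k+1)$. The hypothesis says that
\begin{equation}\label{eq:hyp}
f(Z)(S)>1-k\gamma=1-\alpha+\gamma\qquad\text{for all }Z\in\DDast.
\end{equation}
Since $f$ is computable, there is an increasing computable function $h$ such that
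\begin{equation}\label{eq:modulus}
Y\restr_{h(n)}=Z\restr_{h(n)}\ \Longrightarrow\ \sum_{\tau\in2^n}|f(Y)(\tau)-f(Z)(\tau)|\le2^{-n}.
\end{equation}

\textbf{Proof idea.} The guesses of $\VV$ may never describe $f(Z)$, so a majority vote among them is of no use. However, by Lemma \ref{lem:density}, a successful guess is nearly proportional to $f(Z)$ on small cylinders. Finitely many cylinders and scaling factors therefore describe a large part of $f(Z)$ up to a small error in total variation. An inaccurate description can be refuted in finite time, so we can find an unrefuted one in the limit. The parameters that fit it form a $\Pi^0_1$ class, in which $Z$ is isolated because of the separation. The difficulty is that a partial guess may fit every parameter. We overcome it by choosing a description of nearly maximal mass, which must overlap $S$ substantially.

\textbf{The formal argument.}

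\begin{defi}[Certificates]\label{def:cert}
A \emph{certificate} is a tuple $c=(i,\eps,m,F,(r_\sigma)_{\sigma\in F})$. Here $i,m\in\Nat$, $\eps$ is a rational with $2^{-m}\le\eps<1$, $F$ is a prefix-free set of strings of length at most $m$, and the $r_\sigma$ are positive rationals.

For $\mu\in\MM$ and $n\ge m$, let $G^c_n(\mu)$ be the set of $\tau\in2^n$ that extend some $\sigma\in F$ and satisfy the following conditions.
\begin{enumerate}[(G1)]
\item There is $\nu\in M_{\VV(\tau)}$ with $|\mu(B)-r_\sigma\nu(B)|\le\eps\mu(\sigma)$ for all clopen $B\subseteq\cyl{\sigma}$.
\item (EX case only.) $\VV$ is constant on the prefixes of $\tau$ of length at least $m$.
\end{enumerate}
Let $P^c_n$ be the class of $Y\in\DD_i$ for which $\mu=f(Y)$ satisfies
\[
\mu(G^c_n(\mu))\ge(1-\eps)\mu(F).
\]
We call $c$ \emph{valid} for $Z$ if $Z\in P^c_n$ for all $n\ge m$. For $0\le j\le k$, we call it \emph{$j$-valid} for $Z$ if in addition
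\[
f(Z)(F)\ge1-j\gamma+(7j+1)\eps .
\]
\end{defi}

As a property of $\mu$, condition (G1) is the projection of a $\Pi^0_1$ relation, so it is $\Pi^0_1$. Moreover $Y\in P^c_n$ if and only if $Y\in\DD_i$ and one of the finitely many sets $G\subseteq2^n$ satisfies both $G\subseteq G^c_n(f(Y))$ and $f(Y)(G)\ge(1-\eps)f(Y)(F)$. Hence the classes $P^c_n$ are uniformly $\Pi^0_1$, and $j$-validity is a $\Pi^0_1$ property of $Z$, uniformly in $c$ and $j$.

\textbf{Construction of $\LL_1,\dots,\LL_k$.} Fix an effective list of all certificates. On input $Z\restr_s$, the learner $\LL_j$ selects the first certificate $c$, among the first $s$ on the list, whose $j$-validity is not refuted within $s$ steps on the basis of $Z\restr_s$. In the EX case it sets $n=m$, where $m$ is the parameter of $c$. In the BC case it takes the largest $n\ge m$ with $h(n)\le s$. It outputs
\[
u\big(P^c_n\cap\cyl{Z\restr_{h(n)}}\big).
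\]
If $c$ or $n$ does not exist, or if $h(n)>s$, it outputs $0$.

\textbf{Properties of $\LL_1,\dots,\LL_k$.} Fix $Z\in\DDast$ and let $\mu=f(Z)$. Validity now always refers to $Z$.

\begin{lem}[Extension]\label{lem:ext}
Let $c$ be a valid certificate with parameters $\eps$ and $F$, and let $q<\mu(\cyl{F}\cup S)$. Then there is a valid certificate with the same $\eps$ whose set of strings $F'$ has $\mu(F')>q$.
\end{lem}
\begin{proof}
For a computable $\nu$ and $t\in\Nat$, let $S_{\nu,t}$ be the set of $\nu$-random $X$ such that $\VV(X\restr_n)$ is an index of $\nu$ for all $n\ge t$. In the EX case we also require that this index is the same for all $n\ge t$. These countably many sets increase with $t$, and their union is $S$.

Call $\sigma$ \emph{regular} if there are a computable $\nu$ and a rational $r>0$ such that
\[
\mu(S_{\nu,|\sigma|}\cap\cyl{\sigma})\ge(1-\eps)\mu(\sigma)
\quad\text{and}\quad
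|\mu(B)-r\nu(B)|\le\eps\mu(\sigma)\ \text{ for all clopen }B\subseteq\cyl{\sigma}.
\]
Apply the Lebesgue density theorem and Lemma \ref{lem:density} to each $S_{\nu,t}$. It follows that, for $\mu$-almost every $X\in S$, all sufficiently long prefixes of $X$ are regular.

For $m'\ge m$, let $F'$ consist of $F$ together with the regular strings of length $m'$ that have no prefix in $F$. If $m'$ is large enough then $\mu(F')>q$. Form $c'$ from $c$ by replacing $m,F$ with $m',F'$. The old factors $r_\sigma$ are kept, and each new string receives a factor that witnesses its regularity.

Let $n\ge m'$. The set $G^{c'}_n(\mu)$ contains $G^c_n(\mu)$. If $\sigma\in F'\setminus F$ has witness $\nu$, then $G^{c'}_n(\mu)$ also contains $X\restr_n$ for each $X\in S_{\nu,m'}\cap\cyl{\sigma}$. Adding these disjoint contributions gives $\mu(G^{c'}_n(\mu))\ge(1-\eps)\mu(F')$. So $c'$ is valid.
\end{proof}

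\begin{lem}[Overlap]\label{lem:overlap}
There is $j\in\{1,\dots,k\}$ such that a $j$-valid certificate exists, and every $j$-valid certificate satisfies
\begin{equation}\label{eq:overlap}
\mu(\cyl{F}\cap S)\ge1-\alpha+7\eps.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:hyp} there is a rational $\eps\in(0,1)$ with $\mu(S)>1-k\gamma+(7k+1)\eps$. A certificate with this $\eps$, with $F=\emptyset$ and with $Z\in\DD_i$ is valid. So Lemma \ref{lem:ext} gives a $k$-valid certificate. No certificate is $0$-valid, since $\mu(F)\le1$. Let $j\geq 1$ be least such that a $j$-valid certificate exists.

If some $j$-valid certificate violated \eqref{eq:overlap}, then by \eqref{eq:hyp} its parameters would satisfy
\begin{align*}
\mu(\cyl{F}\cup S)&>\big(1-j\gamma+(7j+1)\eps\big)+(1-\alpha+\gamma)-(1-\alpha+7\eps)\\
&=1-(j-1)\gamma+(7(j-1)+1)\eps.
\end{align*}
Lemma \ref{lem:ext} would then give a $(j-1)$-valid certificate, contrary to the choice of $j$.
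\end{proof}

\begin{lem}[Isolation]\label{lem:single}
Let $c$ be a valid certificate that satisfies \eqref{eq:overlap}. Then $P^c_n\cap\cyl{Z\restr_{h(n)}}=\{Z\}$ holds for $n=m$ in the EX case, and for all sufficiently large $n$ in the BC case.
\end{lem}
\begin{proof}
Let $T_n$ be the set of $\tau\in2^n$ such that $\VV(\tau)$ is an index of a measure, and write $G_n$ for $G^c_n(\mu)$. By validity, $\mu(\cyl{F}\setminus\cyl{G_n})\le\eps$ for all $n\ge m$. We first show that, for the values of $n$ in the statement,
\begin{equation}\label{eq:total}
\mu(T_n\cap G_n)\ge1-\alpha+5\eps.
\end{equation}
In the BC case, each $X\in S$ lies in $\cyl{T_n}$ for almost all $n$. So $\mu(S\setminus\cyl{T_n})\le\eps$ for large $n$, and \eqref{eq:total} follows from \eqref{eq:overlap}.

In the EX case, the sets $\cyl{G_n}$ decrease, by (G2). So their intersection $G$ has $\mu(\cyl{F}\setminus G)\le\eps$. If $X\in G\cap S$ then $\VV(X\restr_m)$ is the final guess of $\VV$ on $X$, so $X\restr_m\in T_m\cap G_m$. Hence \eqref{eq:total} holds for $n=m$, again by \eqref{eq:overlap}.

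Now fix $n\ge m$ with \eqref{eq:total}. By validity $Z\in P^c_n$. Let $Y\in P^c_n\cap\cyl{Z\restr_{h(n)}}$ and $\mu'=f(Y)$. The set $\cyl{F}\setminus\cyl{G^c_n(\mu')}$ is a union of cylinders of length $n$, and its $\mu'$-measure is at most $\eps$. By \eqref{eq:modulus}, its $\mu$-measure is at most $\eps+2^{-n}\le2\eps$. Therefore the set
\[
H=T_n\cap G_n\cap G^c_n(\mu')
\]
has $\mu(H)\ge1-\alpha+3\eps$. Let $F_0$ be the set of strings in $F$ with an extension in $H$. Then $\mu(F_0)\ge1-\alpha+3\eps$.

Let $\sigma\in F_0$ and let $\tau\in H$ extend $\sigma$. Since $\tau\in T_n$, the class $M_{\VV(\tau)}$ is a singleton. So one and the same measure witnesses (G1) for $\mu$ and for $\mu'$. This gives
\[
|\mu(B)-\mu'(B)|\le\eps\big(\mu(\sigma)+\mu'(\sigma)\big)\qquad\text{for all clopen }B\subseteq\cyl{\sigma}.
\]
Summing over $\sigma\in F_0$, we get for every clopen $B\subseteq\twome$
\[
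\mu(B)-\mu'(B)\le2\eps+\big(1-\mu(F_0)\big)\le\alpha-\eps.
\]
Thus $\|f(Z)-f(Y)\|<\alpha$. Since $Y\in\DD$ and the family is $\alpha$-separated, $Y=Z$.
\end{proof}

Take $j$ from Lemma \ref{lem:overlap}. Along $Z$, the certificate selected by $\LL_j$ settles on the first $j$-valid one, and this certificate satisfies \eqref{eq:overlap}. By Lemma \ref{lem:single}, $\LL_j$ $I$-learns $Z$. So each member of $\DDast$ is $I$-learned by one of $\LL_1,\dots,\LL_k$, which proves Theorem \ref{thm:sep}.

Suppose that $\VV$ is only $A$-computable. Then $j$-validity is $\Pi^0_1(A)$. However, the definition of $P^c_n$ mentions only finitely many values of $\VV$. So $P^c_n$ is still an unrelativized $\Pi^0_1$ class, and $A$ computes an index for it. Hence the $\LL_j$ are $A$-computable and output ordinary indices, as required.

\subsection{Proof of Theorem \ref{thm:equiv} and Theorem \ref{thm:sing}}\label{sec:sing}

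In Theorem \ref{thm:equiv}, (a)$\Rightarrow$(b) follows from Lemmas \ref{lem:iso} and \ref{lem:compose}. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate, and (d)$\Rightarrow$(a) is Theorem \ref{thm:sep} with $\alpha=k=1$.

In Theorem \ref{thm:sing}, (a)$\Rightarrow$(b) is Lemma \ref{lem:compose} and (b)$\Rightarrow$(c) is immediate. Assume (c), with learner $\VV$. By Theorem \ref{thm:sep} the class $\DDast$ is $I$-learnable, so we only need an estimator. Let $(X,Y)\in R$ if
\begin{itemize}
\item $Y\in\DD$ and $X$ is $f(Y)$-random; and
\item there are $m\in\Nat$ and a rational $q<1$ such that, for each $n\ge m$, some $\nu\in M_{\VV(X\restr_n)}$ has $\|\nu-f(Y)\|\le q$.
\end{itemize}
This relation is $\Sigma^0_2$, or $\Sigma^0_2(A)$ if $\VV$ uses the oracle $A$. Let $Z\in\DDast$, let $X$ be $f(Z)$-random, and let $\nu$ be the limit of $\VV$ on $X$. For this $X$, the second clause says that $\|\nu-f(Y)\|<1$. So $(X,Z)\in R$ by \eqref{eq:common}.

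Conversely, let $(X,Y)\in R$. For some $i$ and some rational $q<1$, the real $Y$ belongs to the $\Pi^0_1$ class
\[
\{Y'\in\DD_i:\|\nu-f(Y')\|\le q\}.
\]
The family is singular, so the images of any $N$ distinct members of this class are carried by $N$ disjoint Borel sets. Each of these sets has $\nu$-measure at least $1-q$, so $N\le1/(1-q)$. Thus the class is finite and $Y$ is computable. Now $f(Y)$ and $f(Z)$ are computable measures that share the random real $X$. By \eqref{eq:common} and singularity, $Y=Z$. Lemma \ref{lem:est} provides the estimator.

\subsection{Proof of Proposition \ref{prop:opt}}\label{sec:opt}

For (i) we use the team hierarchy theorem (see \cite{Smith}). We recall a proof in the form that we need.

\begin{lem}\label{lem:team}
There are EX-learnable classes $\BB_0,\BB_1,\dots$ of reals such that, for each $k$, the class $\BB_0\cup\dots\cup\BB_k$ is not a union of $k$ BC-learnable classes.
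\end{lem}
\begin{proof}
Parse reals into blocks $0^{\langle\ell,e\rangle}1$, and call $\ell$ the \emph{level} of the block. Let $\BB_\ell$ consist of the reals that have a last block of level $\ell$, the component $e$ of which is an index of the real. This class is EX-learnable. We prove the following by induction on $k$. Given $k$ computable learners and a finite concatenation $\sigma$ of blocks, some $Z\in\BB_0\cup\dots\cup\BB_k$ extends $\sigma$, has only blocks of level $\le k$ after $\sigma$, and is BC-learned by none of the learners.

For $k=0$, take $\sigma0^{\langle0,e\rangle}10^\omega$, with $e$ given by the recursion theorem. For $k>0$, use the recursion theorem to define a program $e$ which outputs $\sigma0^{\langle k,e\rangle}1$ and then attacks the learners in cyclic order. If $\rho$ is the current output, an attack on $\LL$ searches for $\rho\preceq\tau\preceq\rho'$ such that $\rho'$ is $\rho$ followed by one or more blocks of level $<k$, and the program $\LL(\tau)$ converges to a value that contradicts $\rho'$. The output is then extended to $\rho'$.

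If every attack ends, then $e$ computes a member of $\BB_k$ which defeats all the learners. Suppose that an attack on $\LL$ at $\rho$ does not end. Let $Z$ be any extension of $\rho$ whose further blocks have level $<k$. Blocks of level $0$ can be arbitrarily long, so every $\tau$ with $\rho\preceq\tau\preceq Z$ extends to an admissible $\rho'$ that is incompatible with $Z$. Hence no such $\LL(\tau)$ is an index of $Z$. Now apply the induction hypothesis to $\rho$ and the other $k-1$ learners.
\end{proof}

Let $\DD=\twome$, $\DDast=\BB_0\cup\dots\cup\BB_k$ and
\[
f(Y)=(1-\alpha)\,\delta_{1^\omega}+\frac{\alpha}{k+1}\sum_{\ell\le k}\delta_{1^\ell0Y}.
\]
Distinct parameters give measures at distance $\alpha$. On inputs $1^n$, the learner gives a fixed index of $\delta_{1^\omega}$. On input $1^\ell0\eta$ with $\ell\le k$, it runs the learner for $\BB_\ell$ on $\eta$, and converts the resulting guess for a real $Y$ into a guess for $\delta_{1^\ell0Y}$. If $Z\in\BB_\ell$, it EX-succeeds on $1^\omega$ and on $1^\ell0Z$. These have total $f(Z)$-measure $1-\alpha k/(k+1)$, which proves (i).

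For (ii), let $\LL_e$ be the $e$th partial computable learner and let $\sigma^e_0=0^e1$. Given $\sigma^e_s$, search for $n\le b$ such that the program $\LL_e(\sigma^e_s0^n)$ outputs $0$ on argument $|\sigma^e_s|+b$, and put $\sigma^e_{s+1}=\sigma^e_s0^b1$. If the search at $s$ does not end, let $Z_e=\sigma^e_s0^\omega$. If all searches end, let $Z_e=\bigcup_s\sigma^e_s$. In both cases $\LL_e$ does not BC-learn $Z_e$, so $\DDast=\{Z_e:e\in\Nat\}$ is not BC-learnable. Let $\DD=\bigcup_e\bigcap_s\cyl{\sigma^e_s}$, where $s$ ranges over the values for which $\sigma^e_s$ is defined. This is a $\Sigma^0_2$ class containing $\DDast$.

Let $Y^{[j]}$ be the result of replacing all the 1s of $Y$ by 0s, except for the $(j+1)$st if there is one. Define
\[
f(Y)=\sum_j2^{-j-1}\,\delta_{0^j1Y^{[j]}}.
\]
Every real in the support of $f(Y)$ is eventually $0$, so $f(\DDast)$ is weakly EX-learnable by guessing point masses. If $Y^{[j]}\ne Z^{[j]}$ then $\|f(Y)-f(Z)\|\ge2^{-j-1}$. Now let $Y\in\DD\setminus\{Z_e\}$. If $Z_e$ has exactly $t$ many 1s, then $Y^{[j]}\ne Z_e^{[j]}$ for some $j\le t$. If $Z_e$ has infinitely many 1s, then it is the only member of $\DD$ that extends $0^e1$, so $Y^{[0]}\ne Z_e^{[0]}$. This proves (ii).

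\section{Applications}

\subsection{Probabilities, teams and Bernoulli measures}

We prove Corollary \ref{cor:pitt}. One direction is Theorem \ref{thm:sep} with $\alpha=1$. For the other, suppose that each member of $\DDast$ is $I$-learned by one of the computable learners $\LL_1,\dots,\LL_k$. Let $E$ be an estimator, and fix a rational $q$ with $1/(k+1)<q<1/k$.

Let $Z\in\DDast$. Since $f(Z)$ is continuous, there is a partition of $\twome$ into clopen sets $C_1,\dots,C_k$, each of $f(Z)$-measure at least $q$. This property of a partition is $\Pi^0_1$ in $Z$. So along any $f(Z)$-random $X$ we can use the strings $E(X\restr_n)$ to find in the limit the first such partition on a fixed list. When the current partition puts $X$ in $C_j$, we output $g(\LL_j(E(X\restr_n)))$, with $g$ as in Lemma \ref{lem:compose}. If $\LL_j$ $I$-learns $Z$, this learner $I$-succeeds on all $f(Z)$-random reals in the $j$th part of the final partition. They have measure at least $q$.

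For the last claim, let $f(Y)$ be the Bernoulli measure with parameter $0.Y$, and let $\DD=\twome$. A non-dyadic number $0.Z$ has only one binary expansion. So the set of reals with limiting frequency $0.Z$ has measure $1$ for $f(Z)$, and measure $0$ for $f(Y)$ whenever $Y\neq Z$. Moreover $f(Z)$ is continuous, since $0<0.Z<1$.

\subsection{Oracles that BC-learn all computable measures}

We prove Theorem \ref{thm:high}. Let $f(0Y)=\lambda_Y$ and $f(1Y)=\lambda$, and let $\DD=\cyl{0}\cup\{1^\omega\}$. These measures are continuous, and distinct members of $\DD$ have mutually singular images.

\textbf{Proof idea.} By Theorem \ref{thm:sing} a weak learner yields an estimator, which decides in the limit whether the first half of a sample is computable or random. We build $\Pi^0_1$ classes of samples on which the answer tells whether the c.e.\ set $W_e$ is infinite.

\textbf{Construction of $\DDast$.} Fix an infinite computable tree $\Gamma$ all of whose paths are $\lambda$-random. Given $e$, let $t_0=0$, and let $t_1<t_2<\cdots$ be the positive stages at which $W_e$ receives a new element. Let $P_e$ be the class of reals $0^e1Y$ with the following property. Whenever $n\ge t_j$ and no $t_i$ lies strictly between $t_j$ and $n$,
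\begin{itemize}
\item the string $Y(t_j)\cdots Y(n-1)$ belongs to $\Gamma$; and
\item if $n=t_{j+1}$, it is the leftmost string of its length in $\Gamma$.
\end{itemize}
The classes $P_e$ are uniformly $\Pi^0_1$. If $W_e$ is infinite, then $P_e$ has exactly one member, which we call $Z_e$. If $W_e$ is finite, then the members of $P_e$ consist of one fixed string followed by an arbitrary path of $\Gamma$, so they are $\lambda$-random. Put
\[
\DDast=\{1^\omega\}\cup\{0Z_e:W_e\text{ is infinite}\}.
\]
This class is EX-learnable, because $e$ can be read off $Z_e$ and $u(P_e)$ is an index of $Z_e$.

\textbf{Verification.} Let $O^Y$ be a level of measure at most $1/2$ of the universal oracle Martin-L\"of test, and let
\[
Q_e=\{Y\oplus U:Y\in P_e,\ U\notin O^Y\}.
\]
These classes are nonempty and uniformly $\Pi^0_1$. If $W_e$ is infinite, each member of $Q_e$ is $Z_e\oplus U$ for a $\lambda$-random $U$, so it is random for $\lambda_{Z_e}=f(0Z_e)$. If $W_e$ is finite, each member of $Q_e$ is random for $\lambda=f(1^\omega)$. Here we use van Lambalgen's theorem: if $Y$ is $\lambda$-random and $U$ is $\lambda$-random relative to $Y$, then $Y\oplus U$ is $\lambda$-random.

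Suppose that $f(\DDast)$ is weakly BC-learnable with oracle $A$. Theorem \ref{thm:sing} gives an $A$-computable estimator $E$. For $b\in\{0,1\}$ consider the statement
\[
\exists m\ \exists X\in Q_e\ \forall n\ge m\quad\text{$E(X\restr_n)$ begins with $b$}.
\]
By compactness it is $\Sigma^0_2(A)$, uniformly in $e$. For $b=0$ it holds exactly when $W_e$ is infinite, and for $b=1$ exactly when $W_e$ is finite. So the $\Pi^0_2$-complete set $\{e:W_e\text{ is infinite}\}$ is computable from $A'$, and $A$ is high.

The second claim of the theorem follows. An oracle that (weakly) BC-learns the computable (continuous) measures weakly BC-learns $f(\DDast)$, so it is high. Conversely, high oracles even EX-learn these classes \cite{BS,BFS}.

\subsection{Oracles that are low for learning of measures}

We prove Theorem \ref{thm:low}. Fix a noncomputable $A$. We use a familiar observation.

\begin{lem}\label{lem:anti}
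A c.e.\ set $W$ of strings that contains every prefix of $A$ contains an infinite antichain.
\end{lem}
\begin{proof}
Each $\sigma\preceq A$ has an extension in $W$ that is not a prefix of $A$. Otherwise we could compute $A$ by enumerating the extensions of $\sigma$ in $W$. Choose such extensions one after another, each time taking $\sigma$ longer than all the strings chosen before.
\end{proof}

\textbf{Proof idea.} We put into the class certain point masses that are labelled by prefixes of $A$. A computable learner must respond to these. By Lemma \ref{lem:anti} it then responds to many incomparable labels, at most one of which is a prefix of $A$. We spread a measure evenly over these labels, contradict each response, and repeat. The learner with oracle $A$ responds only to the first genuine label that it sees, so it is misled at most once.

\textbf{Construction of the class.} Code strings $\tau$ bijectively by positive integers $\#\tau$. A \emph{node of depth $s$} is a string
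\[
\rho=0^d1\;0^{a_1}1\,0^{b_1}1\cdots0^{a_s}1\,0^{b_s}1 .
\]
Distinct nodes of the same depth are incomparable. The node $\rho$ is \emph{clean} if none of $a_1,\dots,a_s$ codes a prefix of $A$. Write $\rho[\tau]$ for $\rho0^{\#\tau}1$. A \emph{trap} is a real $\rho[\tau]0^\omega$, where $\rho$ is a clean node and $\tau\preceq A$.

For each $d=\langle e,j\rangle$ we try to build a measure $\nu_d$, without using $A$. Let $\VV$ be the $e$th partial computable learner. A pair $(\tau,b)$ is a \emph{response} at the node $\rho$ if there is $n\le b$ such that $\VV(\rho[\tau]0^n)$ is defined and
\begin{equation}\label{eq:response}
\nu(\rho[\tau]0^b1)<\tfrac12\,\nu(\rho[\tau]0^b)\qquad\text{for all }\nu\in M_{\VV(\rho[\tau]0^n)}.
\end{equation}
By effective compactness this is a $\Sigma^0_1$ property.

At the start of round $s$ we have a finite set $L_s$ of nodes of depth $s$, with positive rational weights that sum to $1$. Initially $L_0=\{0^d1\}$. Let $N_s=2^{j+s+1}$. A node $\rho\in L_s$ becomes \emph{ready} when we have found $N_s$ responses $(\tau,b)$ at $\rho$ whose strings $\tau$ are pairwise incomparable. We wait until the ready nodes have total weight at least $1-2^{-j}$, and then form $L_{s+1}$ as follows.
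\begin{itemize}
\item A ready node $\rho$ is replaced by the $N_s$ nodes $\rho[\tau]0^b1$ given by its responses. They share its weight equally.
\item Any other node $\rho$ is replaced by $\rho11$, with the same weight.
\end{itemize}
If every round ends, the weights define a computable measure $\nu_d$. The construction gives a number $v(d)$, computable from $d$, which in this case is an index of $\nu_d$. Let $\CC$ consist of the point masses at traps and of those $\nu_d$ for which every round ends.

\begin{lem}
The class $\CC$ is EX-learnable with oracle $A$.
\end{lem}
\begin{proof}
On an input $\rho[\tau]0^n$, where $\rho$ is a clean node and $\tau\preceq A$, output an index of the point mass at $\rho[\tau]0^\omega$ that depends only on $\rho$ and $\tau$. On any other input that extends some $0^d1$, output $v(d)$. On the remaining inputs output $0$.

On a trap this learner converges to an index of its point mass. If $\nu_d\in\CC$ and $X$ is $\nu_d$-random, then $X$ extends a node in every $L_s$, so it has infinitely many 1s. Along $X$ the first clause applies to at most one pair $(\rho,\tau)$, since no node that extends $\rho[\tau]$ is clean. For that pair it applies to only finitely many $n$. So the learner converges to $v(d)$.
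\end{proof}

\begin{lem}
For no $j$ is $\CC$ BC-learnable with probability $>2^{-j}$.
\end{lem}
\begin{proof}
Suppose that the $e$th learner $\VV$ witnesses the contrary, and consider the construction for $d=\langle e,j\rangle$. We first show that every round ends.

The learner $\VV$ BC-succeeds on each trap $\rho[\tau]0^\omega$, since it does so with positive probability for the point mass. By (R2), its limit $\nu$ has an atom at the trap. So $\nu(\rho[\tau]0^b1)$ tends to $0$ as $b\to\infty$, while $\nu(\rho[\tau]0^b)$ is bounded away from $0$. Hence $(\tau,b)$ is a response at $\rho$ for some $b$. By Lemma \ref{lem:anti}, a clean node therefore has arbitrarily many responses with pairwise incomparable strings.

An antichain contains at most one prefix of $A$. So in round $s$ a clean node passes at most a fraction $1/N_s$ of its weight to nodes that are not clean. As $\sum_s1/N_s=2^{-j}$, the clean nodes in each $L_s$ have total weight at least $1-2^{-j}$. It follows that every round ends, and $\nu_d\in\CC$.

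Let $H$ be the set of reals that extend a node in every $L_s$, and extend a ready node of round $s$ for infinitely many $s$. The ready nodes have weight at least $1-2^{-j}$ in every round, so $\nu_d(H)\ge1-2^{-j}$.

Suppose that $\VV$ BC-succeeds on $X\in H$ with limit $\nu$. Take a large $s$ for which $X$ extends a ready node $\rho\in L_s$. Then $X$ extends a node $w1\in L_{s+1}$, where $w=\rho[\tau]0^b$ comes from a response. The guess in \eqref{eq:response} was made on a prefix of $X$ longer than $s$, so it is an index of $\nu$. Thus $\nu(w1)<\nu(w)/2$. On the other hand $\nu_d(w1)=\nu_d(w)$, since $w1$ is the only node of $L_{s+1}$ that is comparable with $w$. So the ratio $\nu(X\restr_n)/\nu_d(X\restr_n)$ is more than halved infinitely often, and has no finite positive limit.

There are only countably many computable $\nu$, so by Lemma \ref{lem:density} such reals $X$ form a $\nu_d$-null set. Hence $\VV$ BC-succeeds with $\nu_d$-probability at most $2^{-j}$, a contradiction.
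\end{proof}

The two lemmas prove the first claim of Theorem \ref{thm:low}. The second follows, because $\CC$ is (weakly) EX and BC learnable with oracle $A$, and is learnable in none of these four senses without an oracle.

\section{Conclusion and open questions}

The two directions of \eqref{eq:problem} depend on different properties of a family. To pass from measures to parameters, a fixed gap in total variation is enough, and the size of the gap determines how often the learner may fail. To pass from parameters to measures in a singular family, it is necessary and sufficient that the parameter can be estimated from the sample. Estimation is always possible in isolating families, but in other singular families it may require a high oracle. We also found that learning of measures and learning of reals differ both in the oracles that BC-learn everything and in the oracles that do not help.

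The proof of Theorem \ref{thm:high} uses the success of the learner on every random real in the classes $Q_e$. It does not apply to learners that may fail on a null set.

\textbf{Open problem.} Suppose that an $A$-computable learner BC-succeeds $\mu$-almost everywhere for every computable measure $\mu$. Must $A$ be high?

Theorem \ref{thm:low} suggests a second question. If every class of measures that is EX-learnable with oracle $A$ is EX-learnable with oracle $B$, does it follow that $A\le_TB$ or $B$ is high? The theorem gives a positive answer when $B$ is computable.

\end{document}
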